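\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Nonstandard tail filtrations in the exit boundary problem for random walks on groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheoremstyle{numfirst}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{ }{\thmnumber{#2.~}\thmname{#1}\thmnote{ (#3)}.}
\theoremstyle{numfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Dyn{\operatorname{D}}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\E{\mathsf E}
\newcommand\Prob{\mathsf P}
\newcommand\GG{\mathcal G}
\newcommand\eps{\varepsilon}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Vershik and Malyutin that dynamic Cayley graphs have standard tail filtrations and are compact in the intrinsic metric. We construct a torsion group of intermediate growth on which, for every finite generating set, the simple random walk has a trivial tail and a nonstandard tail filtration. The same is true of every nondegenerate point of its exit boundary.

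We also find a new phase transition. On an elementary amenable group, the Vershik--Malyutin measures on the tree lift to central measures that are nonergodic below the critical value of the parameter, ergodic but nonstandard at this value, and standard above it.
\end{abstract}

\section{Introduction}

The exit boundary, which goes back to E.~B.~Dynkin, lists the ergodic Markov measures with prescribed cotransition probabilities. A.~M.~Vershik and A.~V.~Malyutin \cite{VM15} took up the problem of finding it for the simple random walk on a group. They solved it for homogeneous trees, where a natural family of measures $\lambda_{\omega,r}$ turned out to be ergodic exactly for $r\ge1/2$. Later they named this boundary the \emph{absolute} and related it to positive eigenfunctions of the Laplacian \cite{VM18}. For recent work in the language of space-time Martin boundaries, see \cite{DGP}.

Behind this program lies a dichotomy proposed by Vershik \cite{V13,V15}. The graded graphs whose boundaries should admit a good description are those that are compact in the \emph{intrinsic metric}. For an individual measure, the corresponding property is the \emph{standardness} of its tail filtration, which is stronger than ergodicity. It holds for the Pascal graphs \cite{JLR} and for trees \cite{VM15}. In \cite[\S1]{VM15} it is conjectured that standardness and compactness hold for the graphs arising from arbitrary groups. We show that both fail.

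Let us fix the terminology. Let $S$ be a finite set generating a group $G$ as a semigroup. The value in $G$ of a word $u$ over $S$ is denoted by $\bar u$. The $n$th level of the \emph{dynamic Cayley graph} $\Dyn(G,S)$ consists of the values of the words of length $n$, and edges lead from $x$ to $xs$, $s\in S$. Thus a path is an infinite word $s_1s_2\dots$, and its vertices are $X_n=s_1\cdots s_n$. A measure $\nu$ on paths is \emph{central} if words with the same length and value have the same probability. It is \emph{nondegenerate} if all words have positive probability. The \emph{tail filtration} is formed by the $\sigma$-algebras $\sigma(X_n,X_{n+1},\dots)$, and $\nu$ is \emph{ergodic} if their intersection is trivial. We write $\nu_n$ for the law of $X_n$.

The \emph{intrinsic semimetrics} $\rho^k_n$, $n\ge k$, are defined on the levels by induction. Put $\rho^k_k(x,x')=1$ for all distinct $x,x'$. For $n>k$, let $\rho^k_n(x,x')$ be the Kantorovich distance, with respect to $\rho^k_{n-1}$, between the laws of $X_{n-1}$ on uniformly random paths to $x$ and to $x'$. A central measure $\nu$ is \emph{standard} if
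\begin{equation}\label{eq:standard}
\lim_{n\to\infty}\iint\rho^k_n(x,x')\,d\nu_n(x)\,d\nu_n(x')=0\qquad\text{for every }k.
\end{equation}
This is Vershik's criterion. It holds if and only if the tail filtration can be immersed in one generated by independent random variables; see \cite{ES} and \cite[\S2.2]{JLR}. A standard measure is ergodic. The problem is the following.

\medskip
\textbf{Is every ergodic central measure on a dynamic Cayley graph standard? In particular, is the simple random walk standard whenever its Poisson boundary is trivial?}
\medskip

The classical nonstandard filtrations associated with groups come from walks in a random scenery; see \cite{HH} and \cite[\S6.1]{V17}. There the state of the process includes an infinite scenery, which is supplied from outside and never changes. In our problem the state is a single element of the group, and everything it records has been written by the walk itself. We know of no earlier example of an ergodic simple random walk on a group whose tail filtration is nonstandard.

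Our groups are diagonal products of the kind introduced by A.~Erschler \cite{Er} and by M.~Kassabov and I.~Pak \cite{KP}, who also used the finite groups $\PSL_2$; see \cite{Zh} for further results on them. The proof exploits the fact that step-by-step couplings of a rapidly mixing finite chain can be exponentially slow, a phenomenon known from the work of Kumar and Ramesh \cite{KR}. What is new is a version of this obstruction for the time-reversed walk, which is passed from each scale to the next and so never disappears.

\section{Statement of the results and comments}

\paragraph{Definition. Scattered measures.}
A central measure $\nu$ is \emph{scattered} if there is $c>0$ with the following property. For every $\eps>0$ there are a number $k$ and subsets $W_n$ of the levels $n\ge k$ such that $\nu_n(W_n)\ge1-\eps$ and
$$
\nu_n\{x'\in W_n:\ \rho^k_n(x,x')<1-\eps\}\le\exp(-n^c)\qquad\text{for all }x\in W_n.
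$$
For such a measure the lower limit of the integral in \eqref{eq:standard} tends to $1$, its largest possible value, as $k\to\infty$. In particular, a scattered measure is not standard.

\begin{theorem}\label{thm:main}
There is a finitely generated residually finite torsion group $G$ of intermediate growth with the following property. For every finitely generated group $H$ and every finite set $S$ generating $G\times H$ as a semigroup, all nondegenerate ergodic central measures on $\Dyn(G\times H,S)$ are scattered.

In particular, for every finite generating set of $G$, the simple random walk on $G$ has a trivial tail $\sigma$-algebra and a nonstandard tail filtration.
\end{theorem}

Let $\omega$ be an end of the $3$-regular tree $T_3$. Following \cite{VM15}, denote by $\lambda_{\omega,r}$ the law of the walk on $T_3$ that steps towards $\omega$ with probability $r$ and to each of the other two neighbors with probability $(1-r)/2$.

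\begin{theorem}\label{thm:phase}
There are an elementary amenable group $G$ with a symmetric generating set $S$ of four elements, a morphism of its Cayley graph onto $T_3$, and a continuous family $\hat\lambda_r$, $0<r<1$, of nondegenerate central measures on $\Dyn(G,S)$ such that $\hat\lambda_r$ projects to $\lambda_{\omega,r}$ for a fixed end $\omega$, and
\begin{itemize}
\item[\rm(i)] for $r<1/2$ the measure $\hat\lambda_r$ is not ergodic;
\item[\rm(ii)] for $r=1/2$ it is ergodic and scattered;
\item[\rm(iii)] for $r>1/2$ it is standard.
\end{itemize}
\end{theorem}

\paragraph{Remarks.}
1. Compactness. If a graph carries a scattered measure, then its $n$th level contains at least $(1-\eps)\exp(n^c)$ vertices at pairwise $\rho^k_n$-distances at least $1-\eps$. In \cite{V15} the iteration starts from an arbitrary metric compatible with the topology of the path space. Such a metric dominates a positive multiple of the indicator of $\{X_k\ne X'_k\}$, so its iterates dominate the same multiple of $\rho_n^k$. Hence compactness fails for every choice of the initial metric.

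2. The boundary does not detect the effect. The group in Theorem~\ref{thm:main} is an extension of the first Grigorchuk group, and the group in Theorem~\ref{thm:phase} is an extension of the lamplighter group $(\Z/2)\wr\Z$. In both cases the kernel is a union of finite normal subgroups. These subgroups cause the nonstandardness, yet by Lemma~\ref{lem:margulis} all positive eigenfunctions of the Laplacian are invariant under them.

3. The factor $H$ is arbitrary. Taking it nonamenable, we obtain walks with nontrivial Poisson boundary for which almost all conditional walks are nonstandard.

\section{The plan of the proof and the first lemmas}

Both groups come from one construction. It provides a sequence of finite groups $\Gamma_j$ that look like a free product up to radius $R_j$, and each element of the group has a coordinate in every $\Gamma_j$. The proof of nonstandardness has three steps.
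\begin{itemize}
\item[I.] After a time $T_j$, polynomial in $R_j$, the $j$th coordinate has mixed, even conditionally on the coordinates with larger numbers (Lemma~\ref{lem:forget}).
\item[II.] From then on, the backward motion of this coordinate is unpredictable (Lemma~\ref{lem:unpredictable}).
\item[III.] Two unpredictable paths in a tree-like graph cannot be steered together (Lemma~\ref{lem:barrier}). Consequently, two walks that meet must be close in one coordinate after another, which is unlikely.
\end{itemize}

\paragraph{Definition. Two recursions.}
Let $F$ be one of the two groups below, with the indicated generating set. It acts on binary words on the right, and each $w\in F$ has a \emph{section} $w|_v\in F$ at each binary word $v$. The rules are
$$
(ww')|_v=w|_v\,w'|_{v\cdot w},\qquad w|_{vv'}=(w|_v)|_{v'},\qquad (vv')\cdot w=(v\cdot w)(v'\cdot w|_v).
$$
It suffices to give the action of each generator on $\{0,1\}$ and its pair of sections $(w|_0,w|_1)$.
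\begin{itemize}
\item[(G)] $F=\langle a\mid a^2\rangle*\{1,b,c,d\}$, the second factor being $(\Z/2)^2$, with generators $a,b,c,d$. The element $a$ exchanges $0$ and $1$ and has trivial sections. The elements $b,c,d$ fix $0$ and $1$ and have sections $(a,c)$, $(a,d)$, $(1,b)$.
\item[(L)] $F=\langle a\mid a^2\rangle*\langle t\rangle$, with generators $a,t,t^{-1}$. The element $t$ exchanges $0$ and $1$ and has sections $(1,t)$. The element $a$ fixes $0$ and $1$ and has sections $(a,1)$.
\end{itemize}
Let $|w|$ be the word length and $B(R)$ the ball of radius $R$ in $F$, so that $|B(R)|\le5^R$. Taking a section does not increase the length. The Cayley graph of $F$ is a tree of complete graphs, so every interior vertex of a geodesic separates its endpoints.

We fix free generators $\xi_1,\xi_2$ of a free subgroup of $F$, to be specified in Sections \ref{sec:grig} and \ref{sec:phase}, and put $\xi_0=1$.

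\begin{lemma}\label{lem:quotients}
There is an integer $C_0\ge1$ such that for every sufficiently large integer $R$ there is a homomorphism $\pi$ of $F$ onto a nonabelian finite simple group $\Gamma$ with the following properties:

{\rm(i)} $\ker\pi\cap B(4R)=\{1\}$;

{\rm(ii)} $e^{10R}\le|\Gamma|\le e^{C_0R}$;

{\rm(iii)} every element of $\Gamma$ is a product of at most $R^{C_0}$ factors $\pi(\xi_i)^{\pm1}$.
\end{lemma}

\begin{proof}
We embed $F$ in $\PSL_2(\Z[\sqrt{-1}])$. In case (G), let $a$ act by $z\mapsto3-1/(z-3)$, and let $b,c,d$ act by $z\mapsto-z,\ 1/z,\ -1/z$. In case (L), let $a$ act by $z\mapsto-1/z$ and $t$ by $z\mapsto z+3$. Faithfulness follows from the ping-pong lemma, applied to the two sides of the circle $|z-3|=1$ or $|z|=1$, respectively. The matrices of the generators have norm at most $11$.

Take a prime $p\equiv1\pmod4$ between $12^{8R}$ and $2\cdot12^{8R}$. Reduction modulo a Gaussian prime of norm $p$ gives $\pi\colon F\to\Gamma=\PSL_2(\mathbb F_p)$, and (ii) is clear. If $M$ is the matrix of an element of $B(4R)$, then the entries of $M\pm I$ have modulus less than $\sqrt p$. This proves (i).

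By Dickson's theorem, a proper subgroup of $\Gamma$ is metabelian or has order at most $60$. For large $R$, property (i) excludes both possibilities for the subgroup generated by $\pi(\xi_1)$ and $\pi(\xi_2)$. Finally, by Helfgott's theorem \cite{He}, the diameter of $\operatorname{SL}_2(\mathbb F_p)$ with respect to any generating set is $O((\log p)^{C})$, with absolute constants. This gives (iii).
\end{proof}

\paragraph{Definition. The groups.}
Choose levels $V_1,V_2,\dots$ of the binary tree, of strictly increasing depth. Choose even numbers $R_j$, large enough for Lemma~\ref{lem:quotients}, such that for some constant $C_*$
\begin{equation}\label{eq:parameters}
|V_j|\le R_j,\qquad 2R_j\le R_{j+1}\le R_j^{C_*}.
\end{equation}
Let $\pi_j\colon F\to\Gamma_j$ be given by the lemma for $R=R_j$. The group $F$ acts on the disjoint union of the finite sets $V_j\times\Gamma_j$ by
$$
(v,\gamma)\cdot w=(v\cdot w,\ \gamma\,\pi_j(w|_v)).
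$$
Let $G$ be the resulting permutation group. It is residually finite. An element $x\in G$ acts by $(v,\gamma)\mapsto(v\cdot x,\gamma x_v)$, and we call $x_v\in\Gamma_j$ its \emph{$v$-coordinate}.

Let $N_j\cong\prod_{i\le j}\Gamma_i^{V_i}$ be the finite group of all permutations of the form $(v,\gamma)\mapsto(v,\gamma x_v)$ with $x_v=1$ outside $V_1\cup\dots\cup V_j$. For $v\in V_j$, let $N_v\subset N_j$ consist of the elements whose coordinates in $V_j\smallsetminus\{v\}$ are trivial. The group $G$ normalizes $N_j$, and $x^{-1}N_vx=N_{v\cdot x}$.

Until the end of Section~\ref{sec:repulsion}, we work with $\GG=G\times H$, where $H$ is finitely generated, and with a finite set $S$ generating $\GG$ as a semigroup. The notation $v\cdot x$ and $x_v$ refers to the first component of $x\in\GG$, and $N_j$ is identified with $N_j\times\{1\}$.

\medskip
A \emph{positive eigenfunction} is a function $h>0$ on $\GG$ with $\sum_{s\in S}h(xs)=\theta h(x)$ for a constant $\theta$. It defines the Markov chain with transition probabilities $h(xs)/(\theta h(x))$, which we call the \emph{$h$-chain}. Started at the identity, this chain gives a central measure. By \cite[\S3]{VM18}, the nondegenerate ergodic central measures are precisely the measures obtained in this way from minimal positive eigenfunctions.

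Since $h(xs)\le\theta h(x)$ and $S$ generates $\GG$ as a semigroup, for every $y$ the ratio $h(xy)/h(x)$ is bounded. In particular, all transition probabilities of the $h$-chain are at least some $\delta>0$. The next lemma is Margulis's argument \cite{Ma}; cf.\ \cite[\S4]{VM18}.

\begin{lemma}\label{lem:margulis}
A positive eigenfunction is invariant under every finite normal subgroup $N$ of $\GG$.
\end{lemma}

\begin{proof}
Every positive eigenfunction is an integral of minimal ones, so let $h$ be minimal. For $y\in N$, the eigenfunction $x\mapsto h(yx)=h(x\cdot x^{-1}yx)$ is dominated by a multiple of $h$. Hence it is proportional to $h$, and the factor is $1$ because $y$ has finite order.
\end{proof}

\paragraph{Definition. Switches.}
Let $v\in V_j$. A \emph{$v$-switch of length $\ell$} is a triple $(u_0,u_1,u_2)$ of words of length $\ell$ over $S$ such that, for some $y\in B(2\ell)$,
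\begin{equation}\label{eq:switch}
\bar u_i\bar u_0^{-1}\in N_v,\qquad(\bar u_i\bar u_0^{-1})_v=\pi_j(y\xi_iy^{-1})\qquad(i=0,1,2).
\end{equation}

\begin{lemma}\label{lem:generation}
Suppose that for every $j$ and every $v\in V_j$ there is a $v$-switch of length $\ell_j$. Then $N_j$ is a normal subgroup of $\GG$, and each of its elements is a product of at most $2\sum_{i\le j}|V_i|\ell_iR_i^{C_0}$ elements of $S\cup S^{-1}$.
\end{lemma}

\begin{proof}
Let $v\in V_j$. By Lemma~\ref{lem:quotients}(iii), a product of at most $R_j^{C_0}$ factors $(\bar u_i\bar u_0^{-1})^{\pm1}$ can have any prescribed $v$-coordinate. Its other nontrivial coordinates belong to earlier levels. So we can adjust the coordinates in $V_j$, then those in $V_{j-1}$, and so on.
\end{proof}

\paragraph{Definition. The switching property.}
A positive eigenfunction $h$ has the \emph{switching property} if there are numbers $\ell_j$ and $\kappa_j>0$, and for every $v\in V_j$ a family of pairwise disjoint $v$-switches of length $\ell_j$, such that:
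\begin{itemize}
\item from any starting point, the first $\ell_j$ steps of the $h$-chain form a word of one of these $v$-switches with probability at least $\kappa_j$;
\item $\ell_j/\kappa_j\le R_j^{1/4}$ for all large $j$.
\end{itemize}

Fix such a function $h$, and let $\nu$ be its central measure. By Lemmas \ref{lem:margulis} and \ref{lem:generation}, $h$ is invariant under all the groups $N_j$. Below, the meaning of ``large'' may depend on $S$ and $h$.

Let $v\in V_j$ and let $u$ be a word of length $n$. Cut $u$ into blocks of length $\ell_j$ and a shorter remainder. Call a block \emph{active} if it belongs to a $v'$-switch of the chosen family, where $v'$ is the image of $v$ under the preceding blocks. Replacing an active block by another word of its switch does not change its action on $V_j$, so it does not change the set of active blocks. Thus the words of length $n$ split into \emph{$v$-classes}. A class with $I$ active blocks has $3^I$ members, indexed by $(i_1,\dots,i_I)\in\{0,1,2\}^I$. Their values lie in one coset $N_v\bar u$, so they are equally likely under the $h$-chain from any starting point. By \eqref{eq:switch}, their $v$-coordinates have the form
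\begin{equation}\label{eq:product}
\gamma_0\,\pi_j(\xi_{i_1})\,\gamma_1\cdots\pi_j(\xi_{i_I})\,\gamma_I,
\end{equation}
where $\gamma_0,\dots,\gamma_I$ depend only on the class.

Given the past, each block is active with probability at least $\kappa_j$. Hence, for any starting point and $0<z<1$,
\begin{equation}\label{eq:active}
\E z^I\le\bigl(1-\kappa_j(1-z)\bigr)^{\lfloor n/\ell_j\rfloor}\le\exp\bigl(1-(1-z)n\kappa_j/\ell_j\bigr).
\end{equation}

We also need two spectral gaps. In any unitary representation of $F$,
$$
\Bigl\|\frac{f+\xi_1f+\xi_2f}{3}\Bigr\|^2=\|f\|^2-\frac19\sum_{i<i'}\|\xi_if-\xi_{i'}f\|^2 .
$$
On $\ell^2(F)$, this averaging operator has norm $\vartheta<1$, because $\langle\xi_1,\xi_2\rangle$ is nonamenable. If $f$ is a function on $\Gamma_j$ with zero sum, then the mean of $\|\gamma f-f\|^2$ over $\gamma\in\Gamma_j$ is $2\|f\|^2$. So Lemma~\ref{lem:quotients}(iii) shows that on such functions the norm is at most $1-\frac19R_j^{-2C_0}$.

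Put $T_j=2R_j^{2C_0+2}$, and let $\mathsf m_j$ be the uniform measure on $N_j$.

\begin{lemma}\label{lem:forget}
For large $j$ and all $n\ge T_j/2$, we have $\|\nu_n-\mathsf m_j*\nu_n\|_1\le e^{-2R_j}$.
\end{lemma}

\begin{proof}
List the elements of $V_1,\dots,V_j$, level after level, as $v_1,\dots,v_M$. Then $M\le2R_j$. Let $U_l\subset N_j$ be the subgroup supported on the coordinates $v_1,\dots,v_l$, and let $\mathsf u_l$ be its uniform measure. Note that $N_{v_l}\subset U_l$.

Condition on the $v_l$-class of $s_1\dots s_n$. Then $X_n$ lies in a fixed coset $U_lx$. The cosets of $U_{l-1}$ inside it are indexed by the $v_l$-coordinate. This coordinate has the form \eqref{eq:product} with independent uniform indices. Its law is therefore within $\ell^2$-distance $z^I$ of the uniform one, where $z=1-\frac19R_j^{-2C_0}$. For large $j$ we have $\ell_i/\kappa_i\le R_j^{1/4}$ for all $i\le j$. The Cauchy--Schwarz inequality and \eqref{eq:active} now give
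$$
\|\mathsf u_{l-1}*\nu_n-\mathsf u_l*\nu_n\|_1\le e^{C_0R_j/2}\,\E z^I\le\exp\bigl(C_0R_j/2+1-\tfrac19R_j^{7/4}\bigr).
$$
It remains to sum over $l$.
\end{proof}

\section{Repulsion}\label{sec:repulsion}

In this section we prove the criterion on which both theorems rest.

\begin{proposition}\label{pro:criterion}
If a positive eigenfunction has the switching property, then its central measure is scattered.
\end{proposition}

For each $s\in S$, choose $\tilde s\in F$ representing its first component, and let $K\ge1$ be an integer bounding the lengths $|\tilde s|$. For a word $u$, let $\tilde u\in F$ be the product of the lifts of its letters. Let $o_j\in V_j$ be the word consisting of zeros. With a path we associate the sequence
$$
Y^j_m=(\tilde s_1\cdots\tilde s_m)|_{o_j}\in F,\qquad m\ge0.
$$
Its steps have length at most $K$, and $\pi_j(Y_m^j)=(X_m)_{o_j}$. The following quantity measures how well its recent history can be guessed from the present vertex:
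$$
\Pi^j_{m,l}(x)=\max_{w\in F}\ \nu\bigl\{(Y^j_m)^{-1}Y^j_{m-l}=w\bigm|X_m=x\bigr\}.
$$

\begin{lemma}\label{lem:unpredictable}
For large $j$ and $m-l\ge T_j/2$,
$$
\int\Pi^j_{m,l}\,d\nu_m\le e^{-2R_j}+\exp\bigl(1-(1-\vartheta)\,l\,R_j^{-1/4}\bigr).
$$
\end{lemma}

\begin{proof}
Put $u=s_{m-l+1}\dots s_m$ and $v=o_j\cdot X_{m-l}$. Then $Y^j_m=Y^j_{m-l}\,\tilde u|_v$. So it suffices to bound the probability of the event $\{\tilde u|_v=\phi(X_m)\}$ for an arbitrary function $\phi\colon\GG\to F$.

By Lemma~\ref{lem:forget}, at a cost of $e^{-2R_j}$ we may assume that $X_{m-l}$ has the $N_j$-invariant law $\mu=\mathsf m_j*\nu_{m-l}$, and that the next $l$ steps follow the $h$-chain. The pair $(X_m,u)$ then takes the value $(x,u)$ with probability
$$
\frac{\mu(x\bar u^{-1})\,h(x)}{\theta^l\,h(x\bar u^{-1})}.
$$
For fixed $x$, both this probability and $v=o_j\cdot x\bar u^{-1}$ depend only on the coset $N_j\bar u$. Hence, given $X_m$, $v$ and the $v$-class of $u$, the word $u$ is uniform in its class.

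For a $v'$-switch at level $j$, the elements $\tilde u_i|_{v'}(\tilde u_0|_{v'})^{-1}$ and $y\xi_iy^{-1}$ have the same image under $\pi_j$. Their total length is at most $(2K+4)\ell_j+|\xi_i|$, which is less than $4R_j$ for large $j$. By Lemma~\ref{lem:quotients}(i), they are equal. So \eqref{eq:product} lifts to $F$:
$$
\tilde u|_v=w_0\,\xi_{i_1}w_1\cdots\xi_{i_I}w_I,
$$
where $w_0,\dots,w_I$ depend only on $v$ and the class. With independent uniform indices, the law of this product has $\ell^2$-norm at most $\vartheta^I$. Thus the event has probability at most $\E\vartheta^I$, and \eqref{eq:active} completes the proof.
\end{proof}

\paragraph{Definition. The optimal coupling.}
Fix a large $i$, put $k=T_i$, and let $x,x'$ be vertices of a level $n\ge k$. Start from $(X_n,X'_n)=(x,x')$ and descend to level $k$, using at each step a coupling that attains the Kantorovich distance. Below level $k$, move the two paths together if $X_k=X'_k$, and independently otherwise. Denote the resulting law by $\Prob$. Then
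\begin{equation}\label{eq:coupling}
\Prob\{X_k=X'_k\}=1-\rho^k_n(x,x').
\end{equation}
Moreover, for every $m\ge k$, given $(X_m,X'_m)$, each of the two initial segments is uniform among the paths to its endpoint.

Let $\Delta_j(m)$ be the distance in $F$ between the points $Y_m^j$ of the two paths. Since $o_{j+1}$ extends $o_j$ and sections do not increase length,
\begin{equation}\label{eq:nested}
\Delta_{j+1}(m)\le\Delta_j(m).
\end{equation}
For $j\ge i$ and $T_j<m\le\min(T_{j+1},n)$, let $E_{j,m}$ be the event that $m$ is the smallest time with $\Delta_j(m)>R_j$. Put
$$
\Psi_{j,m}=5^K\!\!\sum_{\frac{R_j}{2K}-1\le l\le R_j^2}\!\!\Pi^j_{m,l}\ +\ 5^{R_j}\,\Pi^j_{m,R_j^2}.
$$
As $5<e^2$, Lemma~\ref{lem:unpredictable} shows that for large $j$ and all $m>T_j$
\begin{equation}\label{eq:Psi}
\int\Psi_{j,m}\,d\nu_m\le\exp\bigl(-R_j^{1/2}\bigr).
\end{equation}

\begin{lemma}\label{lem:barrier}
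We have $\Prob(E_{j,m})\le\E\,\Psi_{j,m}(X_m)+\E\,\Psi_{j,m}(X'_m)$.
\end{lemma}

\begin{proof}
We omit the index $j$. On the event in question, the element $Z=Y_m^{-1}Y'_m$ satisfies $R<|Z|\le R+2K\le2R$. By Lemma~\ref{lem:quotients}(i), it is the only element of $B(2R)$ whose image in $\Gamma$ is $(X_m)_o^{-1}(X'_m)_o$. Let $P$ be the vertex at distance $R/2$ from $Y_m$ on the geodesic from $Y_m$ to $Y'_m$. Thus there are functions $Z_1,Z_2$ of the pair $(X_m,X'_m)$ such that, on our event,
$$
P=Y_mZ_1=Y'_mZ_2,\qquad |Z_1|,|Z_2|\ge R/2.
$$
Follow both sequences backwards for $R^2$ steps. There are two cases.

Suppose that $Y_{m-l}$ or $Y'_{m-l}$ lies within distance $K$ of $P$ for some $l\le R^2$. Then $l\ge R/(2K)-1$, and either $Y_m^{-1}Y_{m-l}\in Z_1B(K)$ or $(Y'_m)^{-1}Y'_{m-l}\in Z_2B(K)$.

Otherwise the two sequences stay in different components of the complement of $P$. The geodesic between $Y_{m-R^2}$ and $Y'_{m-R^2}$ then passes through $P$, and its length is at most $R$ by the minimality of $m$. Hence $Y_m^{-1}Y_{m-R^2}\in Z_1B(R)$.

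Given $(X_m,X'_m)$, the elements $Z_1,Z_2$ are fixed and each initial segment is uniform. The lemma follows from the definition of $\Pi$ by a union bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:criterion}]
Let $\eps>0$. By \eqref{eq:parameters}, we can choose $i$ so large that all the above estimates hold for $j\ge i$ and
$$
\sum_{j\ge i}T_{j+1}\exp\bigl(-R_j^{1/2}\bigr)\le\eps^2/2.
$$
For $n\ge k=T_i$, define $J$ by $T_J\le n<T_{J+1}$. Let $\Phi_n(x)$ be the expectation of
$$
\sum_{j=i}^J\ \sum_{T_j<m\le\min(T_{j+1},n)}\Psi_{j,m}(X_m)
$$
on a uniformly random path to the vertex $x$ of level $n$. Put $W_n=\{\Phi_n\le\eps/2\}$. By \eqref{eq:Psi} and Markov's inequality, $\nu_n(W_n)\ge1-\eps$.

Let $x,x'\in W_n$. By Lemma~\ref{lem:barrier}, the union of the events $E_{j,m}$ has probability at most $\eps$ under the optimal coupling. Suppose that none of them occurs and that $X_k=X'_k$. Then $\Delta_i=0$ on $[0,T_i]$. If $\Delta_j\le R_j$ on $[0,T_j]$, then the same bound holds on $[0,\min(T_{j+1},n)]$, because no $E_{j,m}$ occurs. By \eqref{eq:nested}, also $\Delta_{j+1}\le R_{j+1}$ on this interval. By induction $\Delta_J(n)\le R_J$, and hence
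\begin{equation}\label{eq:close}
(x_{o_J})^{-1}x'_{o_J}\in\pi_J(B(R_J)).
\end{equation}
Condition \eqref{eq:close} involves only $x$ and $x'$. If it fails, then \eqref{eq:coupling} gives $\rho^k_n(x,x')\ge1-\eps$.

Under $\mathsf m_J*\nu_n$, the $o_J$-coordinate is uniform in $\Gamma_J$. So, for fixed $x$, Lemmas \ref{lem:forget} and \ref{lem:quotients}(ii) bound the $\nu_n$-measure of the vertices $x'$ satisfying \eqref{eq:close} by
$$
e^{-2R_J}+5^{R_J}e^{-10R_J}\le e^{-R_J}.
$$
Finally, $n<T_{J+1}$ and \eqref{eq:parameters} give $R_J\ge n^c$, where $c>0$ depends only on $C_0$ and $C_*$.
\end{proof}

\section{A group of intermediate growth, and the proof of the first theorem}\label{sec:grig}

We use the recursion (G). The action of $F$ on binary words defines the first Grigorchuk group $\mathfrak G$. It is transitive on every level, and it is a torsion group of superpolynomial growth \cite{Gr}.

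Let $F_1$ be the normal subgroup of the elements of $F$ that fix $0$ and $1$ and have trivial sections there. It contains $(ad)^4$ and $b(ad)^4b$. These two elements lie in the free group $[F,F]$ and do not commute, so they generate a free group of rank two. Choose noncommuting elements $\xi_1,\xi_2$ in the commutator subgroup of the latter. They generate a free group of rank two and belong to $F_1\cap F''$, where $F''$ is the second derived subgroup of $F$.

Put $V_j=\{0,1\}^j$ and $R_j=R^{4^j}$, where $R$ is a large even number. Then \eqref{eq:parameters} holds. Let $G$ be the corresponding group.

\begin{lemma}\label{lem:grig-switch}
For all $H$ and $S$, every positive eigenfunction on $G\times H$ has the switching property.
\end{lemma}

\begin{proof}
Consider Lysenok's endomorphism \cite{Ly} of $F$,
$$
\sigma\colon\quad a\mapsto aca,\quad b\mapsto d,\quad c\mapsto b,\quad d\mapsto c.
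$$
The element $\sigma(w)$ fixes $0$ and $1$, and $\sigma(w)|_1=w$. The map $w\mapsto\sigma(w)|_0$ is a homomorphism into the dihedral group $\langle a,d\rangle$, so it is trivial on $F''$. Since $\sigma(F'')\subset F''$, the element $\sigma^j(\xi_i)$ fixes $V_j$, has section $\xi_i$ at $1^j$, and has trivial sections elsewhere on $V_j$.

Given $v\in V_j$, choose $w$ with $1^j\cdot w=v$ and $|w|\le2^j$. Put
$$
\xi_{i,v}=w^{-1}\sigma^j(\xi_i)w,\qquad y=(w|_{1^j})^{-1}.
$$
The element $\xi_{i,v}$ fixes $V_j$, has section $y\xi_iy^{-1}$ at $v$, and has trivial sections elsewhere on $V_j$. As $y\xi_iy^{-1}\in F_1$, it acts trivially on $V_{j'}\times\Gamma_{j'}$ for all $j'>j$. So its image in $G$ lies in $N_v$.

Since $\xi_i\in[F,F]$, we can spell $\xi_{i,v}$ by a word of length $O(3^j)$ in $a,b,c,d$ in which every letter occurs an even number of times. By appending squares of letters, we arrange that each letter occurs equally often in the three words, $i=0,1,2$. Now replace each letter by a fixed word over $S$ representing it in $G\times\{1\}$. The three resulting words have the same length. After appending a common suffix, they form a $v$-switch of length $\ell_j=C3^j$, where $C$ depends only on $S$.

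Let the family for $v$ consist of this one switch, and put $\kappa_j=\delta^{\ell_j}$. Then $\log(\ell_j/\kappa_j)=O(3^j)$, whereas $\log R_j=4^j\log R$.
\end{proof}

The next lemma is a case of known results \cite{Er,KP,Zh}. We include the short proof, which uses weighted lengths as in \cite{Ba}.

\begin{lemma}\label{lem:growth}
The group $G$ is a torsion group of intermediate growth.
\end{lemma}

\begin{proof}
The action on the levels gives an epimorphism $G\to\mathfrak G$, so the growth is superpolynomial. The two sections of $w\in F$ have length at most $(|w|+1)/2$. Hence, if $w$ is trivial in $\mathfrak G$, then on some level all its sections have length at most $1$, and so are trivial in $F$. Thus the kernel of $G\to\mathfrak G$ is the union of the finite groups $N_j$, and $G$ is a torsion group.

Give $a,b,c,d$ the weights $3,5,4,3$, and let $\|w\|$ be the weight of the reduced word $w$. The sections of $b,c,d$ have total weights $7,6,5$, which are at most $\frac78$ of the weights of $ab,ac,ad$. Therefore $\|w|_0\|+\|w|_1\|\le\frac78(\|w\|+3)$, and by induction
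$$
\sum_{v\in V_j}\|w|_v\|\le(7/8)^j\|w\|+3\cdot2^j.
$$
The image of $w$ in $G$ is determined by these sections and by its action on the finite sets $V_i\times\Gamma_i$, $i\le j$. So the words of weight at most $n$ represent at most $C_j5^{(7/8)^jn}$ elements of $G$. Since $j$ is arbitrary, the growth is subexponential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every nondegenerate ergodic central measure comes from a positive eigenfunction. It is scattered by Lemma~\ref{lem:grig-switch} and Proposition~\ref{pro:criterion}. By Lemma~\ref{lem:growth}, a simple random walk on $G$ has zero entropy, so its tail $\sigma$-algebra is trivial \cite{KV}.
\end{proof}

\section{Phase transition, the critical measure}\label{sec:phase}

We now use the recursion (L). Put $a_i=t^iat^{-i}$, $\xi_1=(a_0a_1)^2$ and $\xi_2=(a_0a_2)^2$. The last two elements do not commute and lie in the commutator subgroup of $\langle a_0\rangle*\langle a_1\rangle*\langle a_2\rangle$, which is free. So they generate a free group of rank two. Let $Q_1$ be a large power of $2$, and put
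$$
Q_{j+1}=Q_j^{40C_0+10},\qquad|V_j|=Q_j,\qquad R_j=Q_j^{20}.
$$
Then \eqref{eq:parameters} holds. Let $G$ be the corresponding group, let $H$ be trivial, and put $S=\{t,\ at,\ t^{-1},\ t^{-1}a\}$.

Identify $V_j$ with $\{0,\dots,Q_j-1\}$, reading the least significant digit first. An element $w=a_{i_1}\cdots a_{i_n}t^z$ of $F$ acts on $V_j$ by adding $z$ modulo $Q_j$, and
\begin{equation}\label{eq:sections}
w|_v=\Bigl(\prod_{\alpha:\ Q_j\,\mid\,v+i_\alpha}a_{(v+i_\alpha)/Q_j}\Bigr)\,t^{\lfloor(v+z)/Q_j\rfloor},
\end{equation}
the order of the factors being preserved.

Let $L=(\Z/2)\wr\Z$ be the quotient of $F$ in which the $a_i$ commute. For fixed $w$ and large $j$, distinct indices $i_\alpha$ are distinct modulo $Q_j$. So \eqref{eq:sections} and Lemma~\ref{lem:quotients}(i) show that $w$ is trivial in $L$ if and only if it acts trivially on $V_j\times\Gamma_j$ for all large $j$. Thus $G$ maps onto $L$ with locally finite kernel $G\cap\bigcup_jN_j$. In particular, $G$ is elementary amenable.

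We view an element of $L$ as a position $z\in\Z$ together with finitely many lit lamps. The lamp number $i$ stands on the edge $\{i,i+1\}$, which we call the edge $i$. A letter of $S$ moves the position up or down by one and may flip the lamp on the edge crossed.

\paragraph{Definition. The family of measures $\hat\lambda_r$.}
Retain only the position $z$ and the lamps with numbers less than $z$. This maps the Cayley graph onto the tree $T_3$; cf.\ \cite{Wo}, where harmonic functions are lifted along this map. Let $\omega$ be the end of the ray $1,t,t^2,\dots$. For an element of $L$, let $g$ be the minimum of $z$ and the numbers of the lit lamps. Put
$$
d=z-g\ge0,\qquad\chi=g-d,\qquad h=2^g\beta^{-\chi},\qquad\text{where }\beta=\sqrt{(1-r)/r}.
$$
If $d\ge1$, no step changes $g$. The two up steps multiply $h$ by $\beta$, and the two down steps multiply it by $1/\beta$. If $d=0$, the up step that leaves the lamp off increases $g$ and multiplies $h$ by $2/\beta$. The other up step gives $d=1$ and multiplies $h$ by $\beta$. The two down steps decrease $g$ and multiply $h$ by $\beta/2$.

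Hence $h$, lifted to $G$, is a positive eigenfunction with $\theta=2(\beta+1/\beta)$. Let $\hat\lambda_r$ be its central measure. The steps towards $\omega$ are those that increase $\chi$, and their total probability is always $r$. Each of the two other neighbors in the tree has probability $(1-r)/2$. So $\hat\lambda_r$ projects to $\lambda_{\omega,r}$, and $\chi_n$ is the walk on $\Z$ with independent steps $\pm1$ of probabilities $r$ and $1-r$.

\begin{lemma}\label{lem:lamp-switch}
For $r=1/2$, the function $h$ has the switching property, with $\ell_j=Q_j^3$.
\end{lemma}

\begin{proof}
Write $Q=Q_j$ and fix $v\in V_j$. Call an edge \emph{marked} if its number is congruent to $-v$ modulo $Q$, and put $e_\alpha=(\alpha+2)Q-v$ for $\alpha=0,1,2$. View a word of length $Q^3$ as a walk starting from $0$. Record its crossings of marked edges, beginning with the first crossing of $e_0$. Group consecutive records of the same edge into \emph{runs}.

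Let $u_0$ be any word whose first seven runs are
\begin{equation}\label{eq:pattern}
e_0,\ e_1,\ e_2,\ e_1,\ e_0,\ e_1,\ e_2
\end{equation}
and contain an even number of flips each; here the seventh run is cut down to its first crossing. Obtain $u_1$ by toggling the flip at the first crossing of the runs $1,2,5,6$. Obtain $u_2$ in the same way from the runs $1,3,5,7$. These triples are pairwise disjoint, since the parities of the runs tell us which toggles were made.

By \eqref{eq:sections}, the toggles insert $t^2\xi_it^{-2}$ into the section at $v$. More precisely, $\tilde u_i|_v=y\xi_iy^{-1}\,\tilde u_0|_v$, where $y$ is the section at $v$ of the prefix preceding the first crossing of $e_0$. Clearly $|y|\le2Q^3$. The other sections on $V_j$ are unchanged. For $j'>j$, the word crosses at most one edge in each residue class modulo $Q_{j'}$, and every edge is toggled an even number of times. So the sections on $V_{j'}$ are unchanged too, and each triple is a $v$-switch.

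Start the $h$-chain anywhere, and measure positions from the starting point. With probability at least $1/4$, the first step is up and results in $d\ge1$. After that $d\ge1$ as long as the position is positive, and during this time the steps are uniform in $S$. By the gambler's ruin formula, the position reaches $e_0+1$ before $0$ with probability at least $1/(2Q+1)$. Each of the next six runs is the one required by \eqref{eq:pattern} with conditional probability at least $1/3$. Meanwhile the position stays in $[1,5Q]$. The probability of staying in this interval for $Q^3-1$ steps is exponentially small in $Q$. Given the trajectory, the seven parities are all even with probability $2^{-7}$.

Thus we may take $\kappa_j=c/Q$ with an absolute constant $c>0$. Then $\ell_j/\kappa_j\le Q^5=R_j^{1/4}$, provided that $Q_1$ is large.
\end{proof}

The existence of these switches does not depend on $r$. By Lemma~\ref{lem:generation}, we have $N_j\subset G$, and every element of $N_j$ has length at most $\Lambda_j=Q_{j+1}^{1/2}$ with respect to $S$.

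\begin{lemma}\label{lem:collisions}
For $r>1/2$, two independent paths with law $\hat\lambda_r$ almost surely satisfy $X_n=X'_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Put $\chi^*_n=\max_{m\le n}\chi_m$. The quantity $g$ increases only at steps after which $g=\chi$, so $g_n\le\chi_n^*$. Since $z=2g-\chi$, we obtain
\begin{equation}\label{eq:position}
\chi_n\le z_n\le2\chi^*_n-\chi_n.
\end{equation}

\emph{Meetings in $L$.} Fix $n$ and put $\eta_l=\chi_n-\chi_{n-l}$. This is again a walk with drift $\tau=2r-1>0$. The event
$$
\eta_l\le2\eta_{l'}\qquad\text{for all }0\le l\le l'\le n
$$
has probability bounded below, uniformly in $n$. Indeed, by the law of large numbers there is an integer $b$ such that, with positive probability, an infinite walk of this kind satisfies $|\eta_l-\tau l|\le\tau l/3+b$ for all $l$. It suffices to precede such a trajectory by $3b$ up steps.

On this event, \eqref{eq:position} gives $z_m\le\chi_n$ for all $m\le n$. Hence $z_n=\chi_n$ and $d_n=0$, and no lamp with number at least $z_n$ has been touched. So the image of $X_n$ in $L$ is $t^{\chi_n}$.

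Call $n$ a \emph{renewal} if $X_n$ and $X'_n$ have the same image in $L$ and this image is a power of $t$. The variable $\chi_n$ is concentrated on $O(\sqrt n)$ values. By the Chebyshev and Cauchy--Schwarz inequalities, the probability $p_n$ that $n$ is a renewal is at least $c/\sqrt{n+1}$. The chain on $L$ is invariant under left multiplication by $t$, so the gaps between renewals are independent and identically distributed. Decomposing according to the last renewal up to time $n$, we see that a gap exceeds $n$ with probability at most $1/(p_0+\dots+p_n)=O(n^{-1/2})$. In particular, the $M$th renewal occurs by time $M^4$ with probability $1-O(M^{-1/2})$.

\emph{Meetings in $G$.} Put
$$
M=\Lambda_j\lceil j\delta^{-\Lambda_j}\rceil=\exp\bigl(O(Q_{j+1}^{1/2})\bigr).
$$
For each $m$, the inequality $\chi_m^*-\chi_m\ge Q_{j+1}/2$ has probability at most $\beta^{Q_{j+1}}$, and $\beta<1$. So, with probability tending to $1$ as $j\to\infty$, it holds for neither path at any time $m\le M^4$. In that case \eqref{eq:position} shows that, up to time $M^4$, neither position ever falls by $Q_{j+1}$ from an earlier value.

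Then, for $j'>j$, the flips in each residue class modulo $Q_{j'}$ occur in nondecreasing order of the lamps. At a renewal $n\le M^4$, each lamp has been flipped an even number of times, so all the products in \eqref{eq:sections} at these levels are trivial. Hence $X_n,X'_n\in N_jt^{\chi_n}$, and $X_n^{-1}X'_n\in N_j$.

An element of $N_j$ is represented by a word of length at most $\Lambda_j$. This length is even, since the word returns the position to $0$. Splitting the word in half, we see the following: whenever $X_n^{-1}X_n'\in N_j$, the paths meet within $\Lambda_j/2$ further steps with conditional probability at least $\delta^{\Lambda_j}$.

Apply this at the renewals with numbers $\Lambda_j,2\Lambda_j,\dots,M$, which are stopping times at least $\Lambda_j$ apart. The probability that $X_n^{-1}X'_n\in N_j$ at all of them and that all these attempts fail is at most $e^{-j}$. Thus the paths meet at some time $n\ge\Lambda_j$ with probability tending to $1$ as $j\to\infty$.
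\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
We use the theorem of \cite{VM15} that $\lambda_{\omega,r}$ is ergodic if and only if $r\ge1/2$. A tail event of the projected path is a tail event of the path itself, which proves (i).

For (ii), the measure $\hat\lambda_{1/2}$ is scattered by Lemma~\ref{lem:lamp-switch} and Proposition~\ref{pro:criterion}. To prove its ergodicity, we check that $h$ is minimal. Equivalently, every bounded positive harmonic function $\varphi$ of the $h$-chain must be constant. By Lemma~\ref{lem:margulis} applied to $\varphi h$, the function $\varphi$ descends to $L$.

Take two elements of $L$ over the same vertex of $T_3$. Run the chain from both so that the projections coincide and, at every down step, the lamp on the crossed edge receives the same value. The positions are unbounded above, because $z_n\ge\chi_n$. So the finitely many discrepancies are erased and the two chains merge. Hence $\varphi$ descends to $T_3$, where it is constant by the ergodicity of $\lambda_{\omega,1/2}$.

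For (iii), use the independent coupling in the definition of the Kantorovich distance. By induction, $\rho_n^k(x,x')$ is at most the probability that independent uniform paths to $x$ and $x'$ do not meet at any of the levels $k,\dots,n$. By Lemma~\ref{lem:collisions}, the integral of this probability tends to $0$ as $n\to\infty$. This is \eqref{eq:standard}.
\end{proof}

The mechanism of the transition is now visible. To write anything new in $\Gamma_{j+1}$, the walk must go back a distance $Q_{j+1}$. With a positive drift this takes an exponentially long time, during which two walks can be brought together in all the earlier coordinates. At the critical point it takes only a polynomial time, and the next obstruction is in place before the previous one can be overcome.

\medskip
We end with the question of finite presentation. If each prime in Lemma~\ref{lem:quotients} is chosen to be the least possible, then the group $G$ of Theorem~\ref{thm:main} has a solvable word problem: a word of length at most $4R_j$ need only be tested on the first $j$ sets $V_i\times\Gamma_i$. By Higman's theorem \cite{Hi}, $G$ embeds in a finitely presented group $P$. Generate $P\times\Z$ by the elements $(s,1)^{\pm1}$, $s\in S$, together with a finite symmetric generating set of $P\times\{0\}$. The paths along which the second coordinate increases at every step form a copy of $\Dyn(G,S)$ that is closed under taking predecessors. So the conjecture also fails for finitely presented groups.

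The scattered ergodic measure obtained in this way is degenerate. We do not know whether the simple random walk itself can be ergodic and nonstandard on a finitely presented group or on a solvable group.

\end{document}
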